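\documentclass[a4paper]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newtheorem*{compactification_theorem}{Compactification Theorem}
\newtheorem*{mob_theorem}{M\"obius-like Theorem}
\newtheorem*{conj_theorem}{Conjugacy Theorem}
\newtheorem*{closed_theorem}{Closed Orbits Theorem}
\newtheorem*{closing_lemma}{Closing Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rF}{\mathfrak{F}}
\DeclareMathOperator{\inte}{int}

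\title[Closed orbits and universal circles]{Closed orbits and universal circles for quasigeodesic flows: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frankel showed that the universal circle of a quasigeodesic flow on a closed hyperbolic 3-manifold compactifies the orbit space equivariantly to a disc, and that in the absence of closed orbits the action on this circle is M\"obius-like without being conjugate into $PSL(2,\bR)$. We give short proofs of these results. We also prove directly that a closed orbit always exists, using neither the circle nor the disc.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
A nonsingular flow on a closed 3-manifold need not have a closed orbit, as the examples of Schweitzer \cite{Schweitzer} and Kuperberg \cite{Kuperberg} show. One therefore looks for geometric hypotheses that force one. The hypothesis considered here is that the manifold is hyperbolic and the flow is \emph{quasigeodesic}, meaning that its orbits lift to quasigeodesics in $\bH^3$.

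Calegari \cite{Calegari} showed that the lifted orbits of such a flow form a plane, and built from this plane a circle on which the fundamental group acts. He conjectured that there is always a closed orbit. Frankel \cite{Frankel13} attached the circle to the plane and used the resulting disc to show that a counterexample would give a very unusual group of circle homeomorphisms. He sharpened this in \cite{Frankel15} and proved the conjecture in \cite{Frankel18}. Frankel and Landry \cite{FrankelLandry} have since shown how to pass from any such flow to a pseudo-Anosov one. Each of these papers depends on the ones before it.

Our purpose is to give a short route to the main results of \cite{Frankel13}. It passes through the main theorem of \cite{Frankel18}, which turns out to have a proof of about a page.

\subsection{Statement of results}
Throughout, $\rF$ is a quasigeodesic flow on a closed hyperbolic 3-manifold $M$, and $\Gamma = \pi_1(M)$. We write $P$ for the plane of lifted orbits. It is partitioned into \emph{positive leaves}, the maximal connected sets of orbits with a common forward endpoint, and likewise into \emph{negative leaves}. The ends of the positive leaves, of the negative leaves, or of both determine universal circles $S_u^+$, $S_u^-$ and $S_u$. Let $S$ be any one of the three.

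The first three theorems are those of \cite{Frankel13}.

\begin{compactification_theorem}
There is a unique topology on $\overline{P} = P \sqcup S$, inducing the given ones on $P$ and $S$, in which $\overline{P}$ is a closed disc with boundary $S$ and each end used to define $S$ converges to its image in $S$. The actions of $\Gamma$ on $P$ and $S$ combine to an action on $\overline{P}$ by homeomorphisms.
\end{compactification_theorem}

An action on the circle is \emph{rotationless M\"obius-like} when each element has a fixed point and is topologically conjugate to an element of $PSL(2,\bR)$.

\begin{mob_theorem}
If the action of $\Gamma$ on $S$ is not rotationless M\"obius-like, then $\rF$ has a closed orbit. Moreover, let $g \in \Gamma$ be nontrivial and orientation-preserving. Unless $g$ acts on $S$ with exactly one fixed point, or with exactly two that form an attracting-repelling pair, it fixes a point of $P$.
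\end{mob_theorem}

\begin{conj_theorem}
The action of $\Gamma$ on $S$ is not conjugate into $PSL(2,\bR)$.
\end{conj_theorem}

We prove the first assertion of the M\"obius-like Theorem without its hypothesis, which is the result of \cite{Frankel18}.

\begin{closed_theorem}
The flow $\rF$ has a closed orbit.
\end{closed_theorem}

\subsection{Comparison with earlier work}
The only facts about quasigeodesic flows that we quote are the four in Theorem~\ref{thm:Calegari}, which are also the starting point of \cite{Frankel13}. There are two simplifications.

The first concerns closed orbits. The proof in \cite{Frankel18} needs the disc, the extension of the endpoint maps to it \cite{Frankel15}, and a theory of linking between the two families of leaves, which leads to a recurrent linked point. We need only one fibre of one endpoint map that separates $P$. We colour its complement with two colours and magnify at the corresponding point of $\partial\bH^3$. A fixed compact set can be coloured in only finitely many ways during this process, and a repetition produces an element of $\Gamma$ with a bounded orbit in $P$.

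The last step of that argument is the nested-path construction familiar from topological horseshoes \cite{KennedyYorke}. Separating leaves, and a finiteness property of complementary components, already appear in \cite{Frankel15}. When the two endpoint maps have disjoint images, these images form a zipper in the sense of Calegari and Loukidou \cite{Zippers}, and Kim \cite{Kim} has proved a related fixed point theorem in that setting. We do not recover the finer closing lemma of \cite{Frankel18}, which applies to prescribed recurrent sequences.

The second simplification concerns the disc. Leaves can be wild closed sets. In \cite{Frankel13} their complementary regions are analysed in detail, a topology is built from these regions, and the result is recognised as a disc by Zippin's theorem. We observe that countably many ends can be enlarged so that each contains a ray while they remain disjoint near infinity. The Schoenflies theorem then gives both the circular order and an explicit disc. For families of rays this way of compactifying the plane is due to Mather \cite{Mather} and Bonatti \cite{Bonatti}; see also Fenley \cite{Fenley} for pseudo-Anosov flows.

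Several short steps of \cite{Frankel13} are retained, and are proved again here. They are Lemmas~\ref{lem:Proper}, \ref{lem:FixedEndpoint} and~\ref{lem:EndsExist}, the choice of a countable set in Lemma~\ref{lem:Separable}, the use of the Cantor--Bendixson theorem, and the linking argument for a single element in Section~\ref{sec:CircleAction}.

\section{Quasigeodesic flows}

\subsection{Classical background}
The group $\Gamma$ is a torsion-free cocompact lattice. We use the following standard properties of its action on $\partial\bH^3$. Here ``$g_n \to a$ away from $r$'' means that the maps $g_n$ converge to the constant $a$ uniformly on compact subsets of $\partial\bH^3 \setminus \{r\}$.
\begin{itemize}
\item[(G1)] Each nontrivial $g \in \Gamma$ has exactly two fixed points $a$ and $r$, and $g^n \to a$ away from $r$. The set of all such fixed points is dense.
\item[(G2)] Each sequence of distinct elements of $\Gamma$ has a subsequence with $g_n \to a$ away from $r$, for some points $a$ and $r$, possibly equal.
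\item[(G3)] Each $y \in \partial\bH^3$ is a conical limit point. That is, there are $h_i \in \Gamma$ and points $u \neq v$ such that $h_i(y) \to v$, while $h_i \to u$ away from $y$ and $h_i^{-1} \to y$ away from $u$.
\end{itemize}

Besides the Jordan--Schoenflies theorem and Brouwer's fixed point theorem, we use two facts about the plane.
\begin{itemize}
\item[(P1)] An orientation-preserving homeomorphism of the plane that has a bounded forward orbit has a fixed point. This follows from Brouwer's plane translation theorem; see \cite{Franks}.
\item[(P2)] If a finite union of pairwise disjoint closed sets separates two points of the plane, then so does one of the sets. This follows from the Mayer--Vietoris sequence of the complements, since $H_1(\bR^2) = 0$.
\end{itemize}

\subsection{The orbit space}
A \emph{quasigeodesic} in $\bH^3$ is a quasi-isometrically embedded line. We call the orbits of the lift of $\rF$ to $\bH^3$ \emph{flowlines}, and give the set $P$ of flowlines the quotient topology. The forward and backward endpoints of flowlines define $\Gamma$-equivariant maps
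\[ e^+, e^- : P \to \partial\bH^3 \]
with $e^+(z) \neq e^-(z)$ for all $z$. By equivariance neither map is constant. The positive and negative leaves are the components of the fibres of $e^+$ and $e^-$.

\begin{theorem}[Calegari \cite{Calegari}]\label{thm:Calegari}
\leavevmode
\begin{enumerate}
\item There is a constant $C$ such that each flowline is within Hausdorff distance $C$ of the geodesic joining its endpoints.
\item The space $P$ is homeomorphic to the plane.
\item The maps $e^\pm$ are continuous.
\item Every leaf is unbounded.
\end{enumerate}
\end{theorem}

These are Lemma~3.10 (with the Morse lemma), Theorem~3.12, Lemma~4.3 and Lemma~4.8 of \cite{Calegari}, applied to the orientation cover if $M$ is not orientable.

If a nontrivial $g \in \Gamma$ fixes a point of $P$, then it translates the corresponding flowline along itself. That flowline covers a closed orbit, a multiple of which represents the conjugacy class of $g$.

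\begin{lemma}\label{lem:Proper}
If $U, V \subset \partial\bH^3$ are disjoint and compact, then the set
\[ R(U,V) := \{ z \in P \mid e^+(z) \in U,\ e^-(z) \in V \} \]
is compact.
\end{lemma}
\begin{proof}
The geodesics from $V$ to $U$ all meet one closed ball, so the flowlines from $V$ to $U$ all meet a larger one. Thus $R(U,V)$ is a closed subset of the image of that ball in $P$.
\end{proof}

\begin{lemma}\label{lem:FixedEndpoint}
Let $g \in \Gamma$ be nontrivial and orientation-preserving. If $g$ fixes a point of $e^+(P) \cup e^-(P)$, then it fixes a point of $P$.
\end{lemma}
\begin{proof}
Suppose $g$ fixes an endpoint of the flowline $z$. After inverting $g$ if necessary, this endpoint is the repelling fixed point. The other endpoint of $g^n(z)$ tends to the attracting fixed point. So the forward orbit of $z$ is bounded by Lemma~\ref{lem:Proper}, and (P1) applies.
\end{proof}

\section{Main results}

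We begin with the Closed Orbits Theorem, which needs nothing further. We then deduce the other theorems from a statement in plane topology, proved in Sections~\ref{sec:Ends}--\ref{sec:Disc}.

\subsection{Closed orbits}

\begin{closing_lemma}
Let $y \in \partial\bH^3$, and let $c$ be a path in $P$ with $y \notin e^+(c)$. Suppose that the endpoints of $c$ lie in different components of $P \setminus (e^-)^{-1}(y)$. Then some nontrivial element of $\Gamma$ has a bounded forward orbit in $P$.
\end{closing_lemma}
\begin{proof}
Choose a locally constant function
\[ f : P \setminus (e^-)^{-1}(y) \to \{0,1\} \]
that takes different values at the endpoints of $c$.

{\bf Choosing the element.}
Take $h_i$, $u$ and $v$ as in (G3). Let $U$ and $V$ be disjoint closed round discs centred at $u$ and $v$, and let $V' \subset \inte V$ be a smaller closed disc centred at $v$. After discarding finitely many terms, each $h_i$ sends $y$ into $V'$, and sends $e^+(c)$ and the $e^-$-images of the endpoints of $c$ into $U$.

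The function $f_i := f \circ h_i^{-1}$ is defined and locally constant wherever $e^- \neq h_i(y)$. In particular it is constant on each component of the open set $P \setminus (e^-)^{-1}(V')$. Finitely many of these components cover the compact set
\[ Q := R(U, \partial V). \]
So after passing to a subsequence, all the $f_i$ agree on $Q$.

Put $g := h_1 h_j^{-1}$. As $j \to \infty$, the sets $h_j^{-1}(V)$ shrink to $y$ because $u \notin V$, and the sets $h_j(h_1^{-1}U)$ shrink to $u$ because $y \notin h_1^{-1}(U)$. We may therefore fix $j$ so that
\begin{equation}\label{eq:Contract}
g(V) \subset \inte V \quad\text{and}\quad g^{-1}(U) \subset U.
\end{equation}
In particular $g \neq 1$. We also have $h_1(y) = g(h_j(y)) \in g(\inte V)$, and
\begin{equation}\label{eq:Colours}
f_1(g(z)) = f_j(z) = f_1(z) \quad\text{for all } z \in Q.
\end{equation}

{\bf Stretching a path.}
Call a path $b$ in $P$ a \emph{crossing} if $e^+(b) \subset U$, the $e^-$-images of its endpoints lie outside $\inte V$, and $f_1$ takes different values at its endpoints. The path $h_1(c)$ is a crossing. We claim that each crossing $b$ has a subpath $b'$ such that $g^{-1}(b')$ is a crossing contained in $R(U,V)$.

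For $k = 0,1$ let
\[ T_k := \{ t \mid e^-(b(t)) \notin g(\inte V) \text{ and } f_1(b(t)) = k \}. \]
These sets are disjoint. They are compact because $f_1$ is continuous wherever $e^- \notin g(\inte V)$, and each contains an endpoint of the domain of $b$. Choose $t_0 \in T_0$ and $t_1 \in T_1$ as close together as possible, and let $b'$ be the subpath between them. Strictly between $t_0$ and $t_1$ the map $e^- \circ b$ takes values in $g(\inte V)$, so at $t_0$ and $t_1$ it takes values in $g(\partial V)$. Together with \eqref{eq:Contract}, this shows that $g^{-1}(b')$ lies in $R(U,V)$ and has its endpoints in $Q$. By \eqref{eq:Colours}, $f_1$ takes the values $0$ and $1$ at these endpoints. This proves the claim.

{\bf Iterating.}
Applying the claim repeatedly gives nested subpaths $b_1 \supset b_2 \supset \cdots$ of $h_1(c)$ such that $g^{-n}(b_n)$ is a crossing in $R(U,V)$. If $z$ lies on every $b_n$, then $g^{-n}(z)$ lies in the compact set $R(U,V)$ for all $n \geq 1$.
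\end{proof}

\begin{proof}[Proof of the Closed Orbits Theorem]
Suppose that there is no closed orbit. Let $W \subset \partial\bH^3$ be the dense set of fixed points of nontrivial elements of $\Gamma$. Lemma~\ref{lem:FixedEndpoint}, applied to the squares of these elements, shows that $e^-(P)$ misses $W$.

Choose $p \in P$ at which $e^-$ is not locally constant. Since $e^+(p) \neq e^-(p)$, there is a short path $c$ from $p$ to a point $q$ such that $e^-(p) \neq e^-(q)$ and $e^-(p) \notin e^+(c)$. A small round circle $\Sigma$ about $e^-(p)$ then misses $e^+(c)$ and separates $e^-(p)$ from $e^-(q)$.

In a stereographic chart, inscribe regular polygons in $\Sigma$ and move their vertices slightly into $W$. This gives simple closed polygons $\Sigma_n$ converging to $\Sigma$, with side lengths tending to zero, each separating $e^-(p)$ from $e^-(q)$. Because $e^-$ omits the vertices, the preimages under $e^-$ of the closed sides of $\Sigma_n$ are pairwise disjoint. Their union separates $p$ from $q$. By (P2), there is a single side $A_n$ whose preimage separates $p$ from $q$.

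Pass to a subsequence along which $A_n$ converges to a point $y \in \Sigma$. The $e^-$-image of any path from $p$ to $q$ is compact and meets every $A_n$, so it contains $y$. Hence $p$ and $q$ lie in different components of $P \setminus (e^-)^{-1}(y)$, and $y \notin e^+(c)$. The Closing Lemma gives a nontrivial element with a bounded forward orbit. Its square is nontrivial and fixes a point of $P$ by (P1), a contradiction.
\end{proof}

\subsection{The compactified orbit space}
An \emph{unbounded continuum} is a closed connected unbounded subset of the plane. Two disjoint subsets of a circularly ordered set are \emph{linked} if two points of one alternate with two points of the other. Ends and universal circles are defined in Sections~\ref{sec:Ends} and~\ref{sec:Circle}.

\begin{theorem}\label{thm:Plane}
Let $\cD$ be an uncountable family of unbounded continua in an oriented plane $P$, any two of which have compact intersection. Suppose that $\cD$ is a finite union of subfamilies, each consisting of pairwise disjoint sets. Let $\cE$ be the set of ends of members of $\cD$.
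\begin{enumerate}
\item Every member of $\cD$ has an end.
\item The set $\cE$ has a natural circular order. If $B, B' \subset P$ are disjoint, closed and connected, then the ends lying eventually in $B$ are not linked with those lying eventually in $B'$.
\item There is a universal circle $\phi : \cE \to S$, unique up to homeomorphism, and the fibres of $\phi$ are countable.
\item There is a unique topology on $P \sqcup S$, inducing the given ones on $P$ and $S$, that makes it a closed disc with boundary $S$ in which each $\kappa \in \cE$ converges to $\phi(\kappa)$.
\item Each homeomorphism $g$ of $P$ that permutes $\cD$ extends to a homeomorphism of this disc, and $g \circ \phi = \phi \circ g$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of the Compactification Theorem]
Leaves are unbounded continua, and distinct leaves of the same sign are disjoint. Leaves of opposite signs have compact intersection by Lemma~\ref{lem:Proper}. There are uncountably many leaves of each sign, because $e^\pm$ are continuous and nonconstant. Apply Theorem~\ref{thm:Plane} to the positive leaves, the negative leaves, or all leaves.
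\end{proof}

\subsection{The action on the circle}\label{sec:CircleAction}
Both remaining proofs use the following observation.

\begin{lemma}\label{lem:Displace}
Let $B \subset P$ be closed and connected, and let $A \subset \cE$ be a set of ends of leaves contained in $B$. Suppose that $g_n \to a$ away from $r$, where neither $a$ nor $r$ is in the closure of $e^+(B)$. Then $A$ and $g_n(A)$ are disjoint and unlinked for large $n$.
\end{lemma}
\begin{proof}
The sets $e^+(g_n B)$ shrink to $a$, so eventually they miss $e^+(B)$. Then $g_n(B)$ misses $B$, and Theorem~\ref{thm:Plane}(2) applies.
\end{proof}

\begin{proof}[Proof of the M\"obius-like Theorem]
The first assertion is contained in the Closed Orbits Theorem. For the second, suppose that $g$ fixes no point of $P$. By Lemma~\ref{lem:FixedEndpoint}, its fixed points in $\partial\bH^3$ lie outside $e^+(P) \cup e^-(P)$.

Given a finite set $A \subset \cE$, let $B$ be the union of the corresponding leaves with a compact disc that meets them all. The map $e^+$ is constant on a positive leaf. On a negative leaf $L$ it tends to the point $e^-(L)$ at infinity, by Lemma~\ref{lem:Proper}. So the closure of $e^+(B)$ lies in $e^+(P) \cup e^-(P)$. By Lemma~\ref{lem:Displace}, $A$ and $g^n(A)$ are disjoint and unlinked for large $n$.

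Brouwer's fixed point theorem for $\overline{P}$ shows that $g$ fixes a point of $S$. Suppose that it fixes three points. The image of $\phi$ is dense, so we can let $A$ consist of one end over each of the three open arcs between them. Each arc then carries one element of $A$ and one of $g^n(A)$. Going once around $\cE$, we pass between $A$ and $g^n(A)$ at least three times, so these sets are linked. This is a contradiction.

Finally, suppose that $g$ has exactly two fixed points and that they are not an attracting-repelling pair. Then $g$ moves both complementary arcs in the same direction around $S$. Let $A = \{\kappa, \lambda\}$ consist of one end over each arc. The ends $\kappa, g^n(\kappa), \lambda, g^n(\lambda)$ occur in this circular order or its reverse, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of the Conjugacy Theorem]
Reversing the flow if necessary, assume that $\cE$ includes the ends of positive leaves. We show that no sequence of distinct elements $g_n \in \Gamma$ converges pointwise to the identity on $S$.

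Suppose that one does. By (G2) we may assume that $g_n \to a$ away from $r$. A path on which $e^+$ is nonconstant has a subpath $c$ on which $e^+$ is nonconstant and omits $a$ and $r$. Uncountably many positive leaves meet $c$. By parts (1) and (3) of Theorem~\ref{thm:Plane}, four of them have ends $\kappa, \lambda, \mu, \nu$ with distinct images in $S$, which we list in circular order. Let $B$ be the union of $c$ with these four leaves, so that $e^+(B) = e^+(c)$. For large $n$ the pair $\{\kappa, \mu\}$ is linked with $\{g_n(\lambda), g_n(\nu)\}$, contradicting Lemma~\ref{lem:Displace}.

If the action were conjugate into $PSL(2,\bR)$, the resulting homomorphism would therefore have discrete image and finite kernel. As $\Gamma$ is torsion-free, it would act freely and properly discontinuously on $\bH^2$. Then $M$ would be homotopy equivalent to a surface, whereas $H_3(M; \bZ/2) \neq 0$.
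\end{proof}

\section{Ends and germs}\label{sec:Ends}

The rest of the paper proves Theorem~\ref{thm:Plane} and makes no use of the flow. Identify $P$ with $\bC$, and let $D_n$ be the open disc of radius $n$ about $0$.

An \emph{end} of a closed set $K \subset P$ is a sequence $\kappa_1 \supset \kappa_2 \supset \cdots$ in which $\kappa_n$ is a component of $K \setminus D_n$. Any other exhaustion by bounded open sets gives canonically the same set of ends, so homeomorphisms of $P$ take ends to ends.

\begin{lemma}\label{lem:EndsExist}
Every unbounded continuum $K$ has an end.
\end{lemma}
\begin{proof}
It suffices to show that $K' = K \setminus D_n$ has an unbounded component, since we can then repeat the argument inside that component. In a locally compact metric space, each compact component lies in a compact open set. So if all components of $K'$ were compact, some compact, relatively open $X \subset K'$ would contain $K' \cap \overline{D_n}$. The disjoint closed sets $X \cup (K \cap \overline{D_n})$ and $K' \setminus X$ cover $K$. We may take $X$ nonempty, and $K' \setminus X$ is unbounded, so $K$ would be disconnected.
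\end{proof}

The following notion includes both ends and rays.

\begin{definition}
A \emph{germ} is a decreasing sequence $\kappa = (\kappa_n)$ of nonempty closed connected subsets of $P$, called its \emph{tails}, such that each bounded set misses some tail. It lies \emph{eventually} in a set if some tail does. In a compactification of $P$, it \emph{converges} to a point if it lies eventually in each neighbourhood of that point.

Two germs are \emph{apart} if some tail of one misses some tail of the other. A germ $\kappa'$ \emph{contains} $\kappa$ if $\kappa$ lies eventually in each tail of $\kappa'$.
\end{definition}

The ends in Theorem~\ref{thm:Plane} are pairwise apart germs. A \emph{ray} is a proper embedding of $[0,\infty)$, and we regard it as the germ whose tails are the images of the intervals $[n,\infty)$. A \emph{line} is a proper embedding of $\bR$.

\begin{definition}
A \emph{thickening} of a germ $\kappa$ is a germ $\kappa'$ that contains $\kappa$, together with a ray contained in $\kappa'$, called its \emph{core}.
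\end{definition}

\begin{lemma}\label{lem:Thicken}
Suppose that a germ $\kappa$ lies eventually in each of the open sets $O_1, O_2, \ldots$. Then $\kappa$ has a thickening with the same property.
\end{lemma}
\begin{proof}
Add the sets $P \setminus \overline{D_m}$ to the list, and choose points $x_n \in \kappa_n$. The intersection of those $O_j$ with $j \leq n$ that contain $\kappa_n$ is an open neighbourhood of the connected set $\kappa_n$. It therefore contains a polygonal path $c_n$ from $x_n$ to $x_{n+1}$. Each $O_j$ contains all but finitely many $c_n$, and in particular only finitely many $c_n$ meet any bounded set. So
\[ \kappa'_n := \kappa_n \cup \bigcup_{m \geq n} c_m \]
defines a germ that lies eventually in each $O_j$. The union of all the $c_n$ is an unbounded connected graph with finitely many edges in each bounded set, so it contains a ray by K\"onig's lemma. This ray eventually leaves $c_1 \cup \dots \cup c_n$ for each $n$, so it is contained in $\kappa'$.
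\end{proof}

By choosing the $O_j$ suitably, we can keep a thickening of $\kappa$ apart from any countably many germs that are apart from $\kappa$. We can also make it converge to the same point as $\kappa$ in one or two given metrizable compactifications. Thickening one germ at a time, we see that \emph{countably many pairwise apart germs have pairwise apart thickenings}.

\section{Circular orders}

We recall the circular order on rays, which comes from the Schoenflies theorem (see \cite[Section~2.2]{Bonatti}). Finitely many pairwise apart rays can be made eventually radial by an orientation-preserving homeomorphism of the plane. The circular order of their directions does not depend on the homeomorphism. If a line $\ell$ comes in from infinity along a ray $\alpha$ and goes out along a ray $\beta$, then $(\alpha, \gamma, \beta)$ is positive exactly when $\gamma$ lies eventually to the right of $\ell$. Note that any germ apart from $\alpha$ and $\beta$ lies eventually on one side of $\ell$.

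\begin{definition}
A triple of pairwise apart germs is \emph{positive} if it has pairwise apart thickenings whose cores form a positive triple of rays.
\end{definition}

\begin{proposition}\label{prop:Order}
The order of the cores does not depend on the thickenings. Hence every family of pairwise apart germs is circularly ordered.
\end{proposition}
\begin{proof}
Let $(\kappa', \lambda', \mu')$ and $(\kappa'', \lambda'', \mu'')$ be two choices for $(\kappa, \lambda, \mu)$. Take a thickening $\kappa^*$ of $\kappa$ that is apart from $\lambda'$, $\mu'$, $\lambda''$ and $\mu''$. The sets $\kappa'_n \cup \kappa^*_n$ form a germ that is apart from $\lambda'$ and $\mu'$. So the cores of $\kappa'$ and $\kappa^*$ lie eventually on the same side of a line joining the cores of $\lambda'$ and $\mu'$. Replacing $\kappa'$ by $\kappa^*$ therefore does not change the order of the first triple. Likewise we can replace $\kappa''$ by $\kappa^*$ in the second. Doing the same for $\lambda$ and then for $\mu$ makes the two triples equal.

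The axioms of a circular order involve at most four germs at a time, so they are inherited from rays.
\end{proof}

The order of a triple is unchanged when its germs are replaced by germs that they contain, because a thickening of the larger germ is a thickening of the smaller one. We write $(\kappa, \mu)$ for the interval of those $\lambda$ for which $(\kappa, \lambda, \mu)$ is positive.

\begin{lemma}\label{lem:Side}
Let $\kappa'$ and $\mu'$ be thickenings of $\kappa$ and $\mu$ that are apart from each other and from a germ $\lambda$. Let $\ell$ be a line from the core of $\kappa'$ to the core of $\mu'$. Then $(\kappa, \lambda, \mu)$ is positive if and only if $\lambda$ lies eventually to the right of $\ell$.
\end{lemma}
\begin{proof}
Thicken $\lambda$, keeping it apart from $\kappa'$ and $\mu'$. The thickening lies eventually on one side of $\ell$, and contains both $\lambda$ and its core.
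\end{proof}

\begin{remark}
In \cite{Frankel13} the order is read from the side of an arc $\gamma$, joining tails of $\kappa$ and $\mu$, from which a tail of $\lambda$ can be reached. Thicken $\kappa$ and $\mu$ inside small neighbourhoods of these tails, and prolong the middle of $\gamma$ to a line inside the neighbourhoods. Lemma~\ref{lem:Side} then shows that the two definitions agree, up to the orientation convention.
\end{remark}

\begin{lemma}\label{lem:Unlinked}
Let $B, B' \subset P$ be disjoint, closed and connected. Let $\kappa, \lambda, \mu, \nu$ be pairwise apart germs, with $\kappa, \mu$ eventually in $B$ and $\lambda, \nu$ eventually in $B'$. Then $\{\kappa, \mu\}$ and $\{\lambda, \nu\}$ are not linked.
\end{lemma}
\begin{proof}
Let $O$ be the component of $P \setminus B'$ that contains $B$. Choose thickenings of $\kappa$ and $\mu$ that are apart and lie eventually in $O$. Join tails of their cores by an arc in $O$ to form a line $\ell \subset O$. The connected set $B'$ lies on one side of $\ell$, and Lemma~\ref{lem:Side} applies.
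\end{proof}

\begin{lemma}\label{lem:Separable}
Let $\cE$ be the set of ends of a family of pairwise disjoint unbounded continua. Then some countable set $\cN \subset \cE$ meets every nonempty interval $(\kappa, \mu)$ of $\cE$.
\end{lemma}
\begin{proof}
For each $n$, choose countably many ends whose $n$th tails have dense union in $\bigcup_{\kappa \in \cE} \kappa_n$. Let $\cN$ consist of all the chosen ends. Note that the $n$th tails of any two ends are equal or disjoint.

Let $\lambda \in (\kappa, \mu)$, and take $n$ such that $\kappa_n$, $\lambda_n$ and $\mu_n$ are pairwise disjoint. Let $B$ be the union of $\kappa_n$, $\mu_n$ and a segment $I$ joining them. Take $m \geq n$ with $I \subset D_m$. Then $\lambda_m$ misses $B$, and so does a small closed disc $\Delta$ centred at a point of $\lambda_m$. Choose $\nu \in \cN$ such that $\nu_m$ meets $\Delta$. This tail misses $I$. It is contained in neither $\kappa_n$ nor $\mu_n$, so it misses both. Thus $B' = \lambda_m \cup \Delta \cup \nu_m$ is disjoint from $B$. Either $\nu = \lambda$, or Lemma~\ref{lem:Unlinked} shows that $\nu \in (\kappa, \mu)$.
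\end{proof}

\section{The circle and the disc}\label{sec:Disc}

\subsection{Universal circles}\label{sec:Circle}
A map from a circularly ordered set to a circle is \emph{monotone} if its fibres are intervals and it preserves the order of every triple with distinct images. A subset of a circularly ordered set is \emph{scattered} if it contains no subset ordered like $\bQ$.

\begin{definition}
A \emph{universal circle} for a circularly ordered set $\cE$ is a monotone map $\phi$ from $\cE$ to a circle, with dense image and scattered fibres.
\end{definition}

\begin{proposition}\label{prop:Circle}
The set $\cE$ of Theorem~\ref{thm:Plane} has a universal circle with countable fibres. Any two universal circles for $\cE$ differ by a unique homeomorphism.
\end{proposition}
\begin{proof}
Write $\cE = \cE_1 \cup \dots \cup \cE_k$, where each $\cE_i$ comes from a family of pairwise disjoint sets. Let $\nu^1, \nu^2, \ldots$ enumerate the union of the countable sets given by Lemma~\ref{lem:Separable}. Cut $\cE$ open at one element to get a linear order, and define a nondecreasing map $w : \cE \to [0,1]$ by
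\[ w(\kappa) := \sum_{\nu^j < \kappa} 2^{-j}. \]
If $\kappa < \lambda < \mu$ lie in the same $\cE_i$, then $w(\kappa) < w(\mu)$. So $w$ is finite-to-one. Since $\cE$ is uncountable by Lemma~\ref{lem:EndsExist}, so is the closure $X$ of $w(\cE)$.

By the Cantor--Bendixson theorem, $X$ is the union of a nonempty perfect set $X'$ and a countable set. Collapse the closure of each component of $[0,1] \setminus X'$ to a point, and identify the two ends of the resulting interval. This gives a circle $S$ onto which $X$ maps. The induced map $\phi : \cE \to S$ is monotone and has dense image. Each of its fibres is sent by $w$ into a countable compact set, so is countable. It is also scattered, because $w$ would send a copy of $\bQ$ injectively to a densely ordered set, whose closure is uncountable.

Now let $\phi$ be any universal circle, and let $\kappa \neq \mu$. If $\phi(\kappa) = \phi(\mu)$, then one of the intervals $(\kappa, \mu)$ and $(\mu, \kappa)$ lies in a fibre and is scattered. If $\phi(\kappa) \neq \phi(\mu)$, then neither is scattered, because the image is dense. So the order determines the fibres. The images of two universal circles are therefore in order-preserving bijection, and as they are dense this bijection extends uniquely to a homeomorphism.
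\end{proof}

The circle in \cite{Frankel13} is obtained by embedding the order completion of $\cE$ as a closed subset of a circle and collapsing the arcs complementary to its perfect part. By the argument just given, it is a universal circle in our sense. So the two circles coincide, as do the actions induced on them.

\subsection{The end compactification}
Let $S^1$ be the unit circle in $\bC$. The next lemma is essentially the construction of Mather and Bonatti.

\begin{lemma}\label{lem:Straighten}
Let $\rho^1, \rho^2, \ldots$ be pairwise apart rays, and let $s_1, s_2, \ldots$ be distinct points of $S^1$ in the same circular order. Then there is an orientation-preserving homeomorphism $h : P \to \bC$ that takes a tail of each $\rho^i$ into the radial ray in direction $s_i$.
\end{lemma}
\begin{proof}
Start with a homeomorphism $h_2$ that does this for $i = 1, 2$, and suppose that $h_{n-1}$ does it for $i < n$. Choose $m \geq n$ with $h_{n-1}(D_n) \subset D_m$. The directions $s_1, \ldots, s_{n-1}$ divide $\bC \setminus D_m$ into closed sectors. Let $H$ be the sector containing the direction $s_n$. Because the circular orders agree, $h_{n-1}(\rho^n)$ lies eventually in the interior of $H$.

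In the closed disc $H \cup \{\infty\}$, tails of $h_{n-1}(\rho^n)$ and of the radial ray in direction $s_n$ extend to crosscuts with the same endpoints. By the Schoenflies theorem, a homeomorphism of $H$ that fixes $\partial H$ pointwise takes the first crosscut to the second. Extend it by the identity, and compose with $h_{n-1}$ to obtain $h_n$. The tails already made radial are not moved.

On $D_n$ we have both $h_n = h_{n-1}$ and $h_n^{-1} = h_{n-1}^{-1}$. So the $h_n$ converge to a homeomorphism $h$ with the required property.
\end{proof}

\begin{theorem}\label{thm:Disc}
Let $\cE$ be any family of pairwise apart germs, and let $\phi : \cE \to S^1$ be monotone with dense image. There is a unique topology on $P \sqcup S^1$, inducing the given ones on $P$ and $S^1$, that makes it a closed disc with boundary $S^1$ in which each $\kappa \in \cE$ converges to $\phi(\kappa)$.
\end{theorem}
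\begin{proof}
{\bf Existence.}
Choose $\kappa^1, \kappa^2, \ldots \in \cE$ whose images $s_i = \phi(\kappa^i)$ are distinct and dense. Take pairwise apart thickenings of them, with cores $\rho^i$. Identify $P$ with $\bC$ by Lemma~\ref{lem:Straighten}, and compactify $\bC$ by its circle of directions. In the resulting closed disc, $\rho^i$ converges to $s_i$.

We use the following observation twice.
\begin{itemize}
\item[($*$)] If $(\kappa, \lambda, \mu)$ is a positive triple of pairwise apart germs, and $\kappa$ and $\mu$ converge to distinct points $s$ and $t$, then $\lambda$ accumulates on $S^1$ only in the arc $[s,t]$.
\end{itemize}
To see this, choose the thickenings in Lemma~\ref{lem:Side} so that they converge to $s$ and $t$. The closure of $\ell$ is then a crosscut from $s$ to $t$. The closure of its right side meets $S^1$ in $[s,t]$, and $\lambda$ lies eventually on that side.

Apply ($*$) to the triples $(\rho^i, \kappa^k, \rho^j)$, with $s_i$ and $s_j$ approaching $s_k$ from opposite sides. This shows that each $\kappa^k$ converges to $s_k$. For an arbitrary $\lambda \in \cE$, apply ($*$) to the triples $(\kappa^i, \lambda, \kappa^j)$, with $s_i$ and $s_j$ approaching $\phi(\lambda)$ from opposite sides. This shows that $\lambda$ converges to $\phi(\lambda)$.

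{\bf Uniqueness.}
Consider two such topologies. Both are compact and metrizable, with $P$ dense. So it suffices to rule out a sequence $z_n \in P$ that converges to $s \in S^1$ in the first and to a different point $s' \in S^1$ in the second.

Choose $\kappa, \lambda, \mu \in \cE$ such that $\phi(\kappa)$ and $\phi(\mu)$ separate $s'$ from both $s$ and $\phi(\lambda)$. Take thickenings of $\kappa$ and $\mu$ that converge to $\phi(\kappa)$ and $\phi(\mu)$ in both topologies, and join their cores to form a line $\ell$. In each disc, $\ell$ closes up to a crosscut from $\phi(\kappa)$ to $\phi(\mu)$. The first disc shows that $z_n$ and $\lambda$ lie eventually on the same side of $\ell$. The second shows that they lie eventually on opposite sides, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Plane}]
Part (1) is Lemma~\ref{lem:EndsExist}. Part (2) is Proposition~\ref{prop:Order} with Lemma~\ref{lem:Unlinked}. Parts (3) and (4) are Proposition~\ref{prop:Circle} and Theorem~\ref{thm:Disc}.

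For (5), note that $g$ permutes $\cE$ and preserves or reverses its circular order. By the uniqueness in (3), there is a unique homeomorphism $\bar g$ of $S$ with $\bar g \circ \phi = \phi \circ g$. The bijection $g \sqcup \bar g$ of $P \sqcup S$ carries the topology in (4) to one with the same properties. By the uniqueness in (4), it is a homeomorphism.
\end{proof}

\begin{remark}
The planar construction in \cite{Frankel13} is phrased without assuming that $\cD$ is a finite union of disjoint families. Theorem~\ref{thm:Disc} needs no such assumption, and supplies the disc whenever the circle exists. Some restriction is needed, however, for the separability of $\cE$ on which that construction of the circle rests. For the family of all straight lines, the ends pointing in each direction form an interval, so $\cE$ contains uncountably many disjoint open intervals (compare \cite{Bonatti}). Our assumption holds for flows, and it is the one under which the result is quoted in \cite{Frankel18}.
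\end{remark}

\end{document}
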